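\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}{\overline}
\newcommand{\Khyp}{K_{\mathrm{hyp}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lyapunov spectrum of ball quotients via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kappes and M\"oller on the Lyapunov
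spectrum of a weight one variation of Hodge structures over a ball quotient.
The Schwarz lemma bounds the singular values of parallel transport, and
Cauchy's formula gives an exact identity for them at every finite time. The
formula for the sum of the exponents is the limit of this identity.

We also show that the formula, written with the log-canonical class, needs a
hypothesis on the compactification, and we prove a version that needs none.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to derive the basic properties of the Lyapunov
spectrum of a ball quotient from two facts about bounded holomorphic functions
on the disc, the Schwarz lemma and Cauchy's formula.

\medskip
\paragraph{\textbf{Lyapunov exponents}}
The Lyapunov exponents of a variation of Hodge structures (VHS) are the
exponential growth rates of its flat sections along a generic geodesic. For
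weight one over a hyperbolic curve, the sum of the non-negative exponents is a
normalized degree of the Hodge bundle. This goes back to Kontsevich and Zorich
\cite{KZ}; see \cite{For} and \cite{EKZ} for complete proofs. Kappes and
M\"oller \cite[Theorem~1.1]{KM} extended the formula to ball quotients and used
it to separate commensurability classes of non-arithmetic lattices.

To state their theorem, let $\Gamma\subset\mathrm{PU}(1,n)$ be a torsion-free
lattice and give $B=\BB^n/\Gamma$ the metric of holomorphic sectional curvature
$-4$. Let $\ol B$ be a smooth compactification whose boundary $\Delta$ is a
normal crossing divisor, and put
$\omega_{\ol B}=\bigwedge^n\Omega^1_{\ol B}(\log\Delta)$. The Chern form of the
invariant metric on the canonical bundle of $B$ defines a closed current on
$\ol B$ (Lemma~\ref{le:canonical}). We write $\Khyp\in H^2(\ol B,\RR)$ for its
class.

\begin{theorem}\label{thm:main}
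Let $\VV$ be a polarized real VHS of weight one on $B$ with unipotent local
monodromies along $\Delta$.
\begin{itemize}
\item[i)] \textbf{Normalization.} All Lyapunov exponents of $\VV$ lie in
$[-1,1]$. The top one equals $1$ if $\VV_\CC$ has a uniformizing summand.
\item[ii)] \textbf{Duplication.} Let $\WW$ be a summand of $\VV$ that is
irreducible over $\RR$ but not over $\CC$. Then all multiplicities in the
spectrum of $\WW$ are even.
\item[iii)] \textbf{Zero exponents.} A summand of $\VV_\CC$ of signature
$(p,q)$ has the exponent $0$ with real multiplicity at least $2|p-q|$.
\item[iv)] \textbf{Sums of exponents.} Let $\WW$ be a summand of $\VV$ of rank
$2k$, let $\lambda_1,\dots,\lambda_k$ be the upper half of its spectrum, and
let $\cE^{1,0}$ be the Deligne extension of its Hodge bundle. Then
\begin{equation}\label{eq:general}
\lambda_1+\dots+\lambda_k=\frac{(n+1)\,c_1(\cE^{1,0}).\Khyp^{n-1}}{\Khyp^n}.
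\end{equation}
If $B$ is compact or $\ol B$ is the toroidal compactification, then
$\Khyp=c_1(\omega_{\ol B})$. Whenever this equality holds, we thus have
\begin{equation}\label{eq:log}
\lambda_1+\dots+\lambda_k=
\frac{(n+1)\,c_1(\cE^{1,0}).c_1(\omega_{\ol B})^{n-1}}{c_1(\omega_{\ol B})^n}.
\end{equation}
\end{itemize}
\end{theorem}

\paragraph{\textbf{The compactification}}
In \cite{KM}, formula \eqref{eq:log} is stated for an arbitrary $\ol B$. The
proof in \cite[Section~3.4]{KM} uses the equality
$\Khyp=c_1(\omega_{\ol B})$. Some such hypothesis is necessary, because blowing
up one boundary point can make \eqref{eq:log} false (Example~\ref{ex:blowup}).
Theorem~\ref{thm:main} gives \eqref{eq:log} in every case where that proof
applies, and \eqref{eq:general} holds for all $\ol B$.

\medskip
\paragraph{\textbf{Earlier proofs}}
The proofs of the sum formula known to us follow a flat multivector, compute
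the Laplacian of the logarithm of its norm, and convert the result into a growth
rate. The conversion uses Green's formula in \cite{For,EKZ,KM,Cos}, and random
walks or Brownian motion in \cite{KZ,DD,YZ}. On the ball, \cite{KM} carries this
out in geodesic polar coordinates, with an average over a bundle of Lagrangian
Grassmannians. It also invokes Royden's Schwarz lemma for integrability, and the
$\mathrm{SL}_2$-orbit theorem in several variables \cite{CKS} at the boundary.

None of these tools is needed below. We work with the singular values of
parallel transport, which can be read off from the period matrix. The Schwarz
lemma then gives integrability, part~i) and the estimates at the boundary, and
part~iii) is a count. For part~iv), one derivative and one average over a circle
prove the identity
\begin{equation}\label{eq:intro}
\int_{T^1B}\sum_{i=1}^k\log\cosh t_i(v,T)\,d\mu(v)
=(\lambda_1+\dots+\lambda_k)\,\log\cosh T
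\end{equation}
for every $T\ge0$, and identify the constant as a curvature integral. Here
$e^{t_1},\dots,e^{t_k}$ are the $k$ largest singular values of parallel
transport in $\WW$ along the geodesic of length $T$ tangent to $v$, and $\mu$ is
the Liouville probability measure. Beyond textbook complex analysis, we quote
only what is needed to state the theorem: the existence of the exponents, of
$\cE^{1,0}$, and of the toroidal compactification.

The integrand in \eqref{eq:intro} is, up to a factor, Calabi's diastasis
\cite{Cal} of the period domain. Avila and Bochi \cite{AB} and Sadel \cite{Sad}
combined this function with the mean value property to average Lyapunov
exponents over a circle of cocycles. Their work is the closest in method to
ours. The derivative we take is a determinant form of Forni's first variation
of the Hodge norm \cite{For}. The zero exponents in iii) were observed for the
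Teichm\"uller flow in \cite{FMZ}. Our treatment of the boundary is an elementary
variant of Mumford's argument for good metrics \cite{Mum}.

\medskip
\paragraph{\textbf{Structure of the paper}}
Section~\ref{sec:background} fixes notation and computes the singular values.
Section~\ref{sec:exponents} proves parts i)--iii) and expresses the sum of the
exponents as a curvature integral. For compact $B$ this completes the proof.
Section~\ref{sec:boundary} deals with the boundary.

\section{Background}\label{sec:background}

\subsection{The complex ball}
The metric on $\BB^n$ is Euclidean at the origin, and $\tanh d(0,z)=|z|$. We put
$dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that a hermitian line bundle with
local holomorphic generator $\sigma$ has Chern form $-dd^c\log\|\sigma\|^2$. The
form
\[\omega=-dd^c\log(1-|z|^2)\]
is a constant multiple of the K\"ahler form. The volume density is proportional
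to $(1-|z|^2)^{-n-1}$, so the canonical bundle has Chern form
$\alpha=(n+1)\,\omega$.

Let $\DD$ be the unit disc. A unit tangent vector $v$ determines a holomorphic
disc $\phi_v:\DD\to\BB^n$. It is given by $\phi_v(z)=zv$ if $v$ is based at the
origin, and by homogeneity in general. The geodesic tangent to $v$ is
$\gamma_v(t)=\phi_v(\tanh t)$, and
\begin{equation}\label{eq:rotation}
\phi_{\zeta v}(z)=\phi_v(\zeta z)\qquad\text{for }|\zeta|=1.
\end{equation}
The measure $\mu$ on $T^1B$ is invariant under the geodesic flow and under the
rotations $v\mapsto\zeta v$.

We use the Schwarz lemma in the following form: a holomorphic map $f$ between
the open unit balls of two complex normed spaces with $f(0)=0$ satisfies
$\|f(z)\|\le\|z\|$. To reduce this to one variable, restrict to a line and
compose with a linear form of norm one. In particular, holomorphic maps
$\BB^1\to\BB^n$ do not increase lengths.

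\subsection{Variations of Hodge structures of weight one}
A \emph{polarized complex VHS} $\WW$ of weight one and signature $(p,q)$ is a
local system with a flat hermitian form $\psi$ and a holomorphic subbundle $E$
of rank $p$, the Hodge bundle. The form $\psi$ is required to be positive
definite on $E$ and negative definite on $E^\perp$, which has rank $q$. Changing
the sign of $\psi$ on $E^\perp$ gives the \emph{Hodge metric} $h$. Summands are
understood to be sub-VHS. A real VHS of rank $2k$ has a complexification of
signature $(k,k)$, whose Hodge metric is invariant under conjugation.

On $\BB^n$ the local system is constant, with fiber $W$ say. Fix $x\in\BB^n$.
The $\psi$-positive $p$-planes in $W$ are the graphs of the linear maps
$Z:E_x\to E_x^\perp$ of operator norm less than one, taken with respect to
$h_x$. So the period domain is the unit ball of a normed space. The period map
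is the holomorphic map $Z_x$ from $\BB^n$ to this unit ball defined by
\[E_y=\text{graph of }Z_x(y).\]
It satisfies $Z_x(x)=0$. The VHS is \emph{uniformizing} if $Z_x$ is
biholomorphic.

\subsection{Singular values and the Lyapunov spectrum}
Put $m=\min(p,q)$. The first assertion below is the Cartan decomposition of
$\mathrm U(p,q)$; compare \cite[Theorem~2.1]{Sad}.

\begin{lemma}\label{le:singular}
Let $\tanh t_1\ge\dots\ge\tanh t_m$ be the singular values of $Z_x(y)$. Then the
singular values of the parallel transport $\mathrm{id}:(W,h_x)\to(W,h_y)$ are
\[e^{\pm t_1},\dots,e^{\pm t_m},\quad\text{and $1$ repeated $|p-q|$ times.}\]
Moreover $t_1\le d(x,y)$, with equality if $\WW$ is uniformizing.
\end{lemma}

\begin{proof}
Choose $h_x$-orthonormal bases $(e_i)$ of $E_x$ and $(f_i)$ of $E_x^\perp$ such
that $Z_x(y)e_i=\tanh(t_i)f_i$ for $i\le m$ and $Z_x(y)e_i=0$ for $i>m$. For
$i\le m$ put
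\[e_i'=\cosh(t_i)e_i+\sinh(t_i)f_i,\qquad f_i'=\sinh(t_i)e_i+\cosh(t_i)f_i,\]
and keep the other $|p-q|$ basis vectors. This gives $h_y$-orthonormal bases of
$E_y$ and $E_y^\perp$. Since $e_i'\pm f_i'=e^{\pm t_i}(e_i\pm f_i)$, the first
claim follows.

For the second, move $x$ to the origin. The Schwarz lemma gives
\[\tanh t_1=\|Z_x(y)\|\le|y|=\tanh d(x,y).\]
If $Z_x$ is biholomorphic, the Schwarz lemma for its inverse gives the opposite
inequality.
\end{proof}

Let $G_T$ denote parallel transport along $\gamma_v$ from time $0$ to time $T$.
By the lemma, $\|G_T^{\pm1}\|\le e^{|T|}$. The geodesic flow is ergodic, so
Oseledets' theorem (see \cite{Rue}) applies and gives the following for almost
every $v$. The logarithms of the ordered singular values of $G_T$, divided by
$T$, converge as $T\to\infty$ to constants, the \emph{Lyapunov exponents}. Every
vector $w\ne0$ has a growth rate $\lim\frac1T\log\|G_Tw\|$. The vectors of growth
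rate at most $\lambda$ form, together with $0$, a subspace whose dimension is
the number of exponents $\le\lambda$.

Write $t_i(v,T)$ for the numbers $t_i$ attached to $x=\gamma_v(0)$ and
$y=\gamma_v(T)$. By Lemma~\ref{le:singular}, the spectrum of $\WW$ consists of
\begin{equation}\label{eq:spectrum}
\pm\lambda_1,\dots,\pm\lambda_m\ \text{ and $|p-q|$ zeros},\qquad
\lambda_i=\lim_{T\to\infty}\frac{t_i(v,T)}{T}\in[0,1].
\end{equation}
This list has one entry per complex dimension, so each entry counts twice over
$\RR$. The spectrum of a real VHS is the list \eqref{eq:spectrum} of its
complexification, since complexifying a linear map preserves its singular
values.

\section{Lyapunov exponents of ball quotients}\label{sec:exponents}

\subsection{Normalization}
By \eqref{eq:spectrum}, all exponents lie in $[-1,1]$. A uniformizing summand
has $t_1(v,T)=T$ by Lemma~\ref{le:singular}, so it contains a vector of growth
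rate one. This proves Theorem~\ref{thm:main}~i).

\subsection{Duplication}
Let $\WW$ be as in Theorem~\ref{thm:main}~ii), and let $\UU$ be a proper
non-zero subobject of $\WW_\CC$. Both $\UU\cap\ol\UU$ and $\UU+\ol\UU$ are
defined over $\RR$, hence $\WW_\CC=\UU\oplus\ol\UU$. Multiplication by $i$ on
$\UU$ and by $-i$ on $\ol\UU$ defines a flat complex structure $J$ on $\WW$.

We conclude by recurrence, as in \cite[Lemma~2.6]{KM}. The norm of $J=-J^{-1}$
is bounded on compact subsets of $B$, and almost every geodesic returns to a
compact set at arbitrarily large times. So $w$ and $Jw$ have the same growth
rate. Thus the subspace of vectors of growth rate at most $\lambda$ is
$J$-invariant, and has even dimension, for every $\lambda$. This proves~ii).

\subsection{Zero exponents}
The $|p-q|$ zeros in \eqref{eq:spectrum} count twice over $\RR$. This
proves~iii).

\subsection{The sum of the exponents}
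Let $\WW$ be a polarized complex VHS of weight one. For a unit tangent vector
$v$ at $x$, we restrict the period map to the disc through $v$ and put
\[Z_v=Z_x\circ\phi_v,\qquad A_v=Z_v'(0).\]
Since $\|Z_v\|<1$ on $\DD$, all Taylor coefficients of $Z_v$ have norm at most
one. Hence
\begin{equation}\label{eq:taylor}
\|A_v\|\le1\qquad\text{and}\qquad Z_v(z)=zA_v+O(|z|^2)\quad\text{uniformly in }v.
\end{equation}
The scalar functions of $v$ that we integrate below are $\Gamma$-invariant and
bounded.

\begin{prop}\label{prop:finite}
For every $T\ge0$,
\[\int_{T^1B}\sum_{i=1}^m\log\cosh t_i(v,T)\,d\mu
=\log\cosh T\,\int_{T^1B}\tr(A_v^*A_v)\,d\mu.\]
\end{prop}

\begin{proof}
Extend $\psi$ to $\bigwedge^pW$ by determinants, choose unit vectors
$\sigma_y\in\bigwedge^pE_y$, and define the symmetric function
\[D(x,y)=\log|\psi(\sigma_x,\sigma_y)|.\]
Fix a point $o$ and an orthonormal basis $(e_i)$ of $E_o$, and put $X=Z_o(x)$
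and $Y=Z_o(y)$. The bases $(e_i+Xe_i)$ of $E_x$ and $(e_i+Ye_i)$ of $E_y$ give
\[D(x,y)=\log|\det(1-X^*Y)|-\tfrac12\log\det(1-X^*X)-\tfrac12\log\det(1-Y^*Y).\]
The choice $o=x$ shows that $D(x,y)=\sum_i\log\cosh t_i$. For arbitrary $o$ the
formula therefore reads
\begin{equation}\label{eq:triangle}
D(x,y)=D(x,o)+D(o,y)+\log|\det(1-X^*Y)|.
\end{equation}

For $T\in\RR$ put $F(T)=\int D(\gamma_v(0),\gamma_v(T))\,d\mu$. This is the
function we have to compute. Apply \eqref{eq:triangle} to $x=\gamma_v(-s)$,
$o=\gamma_v(0)$ and $y=\gamma_v(T)$, and integrate. As $\mu$ is invariant under
the flow, we obtain
\[F(s+T)=F(s)+F(T)+\int\log\bigl|\det\bigl(1-Z_v(-\tanh s)^*Z_v(r)\bigr)\bigr|\,d\mu,\]
where $r=\tanh T$. Now let $s\to0$. Lemma~\ref{le:singular} gives
$0\le F(s)\le m\log\cosh s=O(s^2)$. By \eqref{eq:taylor}, the integrand is
$s\Re\tr(A_v^*Z_v(r))+O(s^2)$, uniformly in $v$. Hence
\[F'(T)=\int\Re\tr\bigl(A_v^*Z_v(r)\bigr)\,d\mu.\]

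Since $\mu$ is invariant under rotations, we may replace $v$ by $\zeta v$ and
average over $|\zeta|=1$. By \eqref{eq:rotation} we have
$A_{\zeta v}^*Z_{\zeta v}(r)=A_v^*\,\bar\zeta Z_v(\zeta r)$, and Cauchy's formula
says that
\[\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}Z_v(re^{i\theta})\,d\theta=rA_v.\]
So $F'(T)=\tanh T\int\tr(A_v^*A_v)\,d\mu$. Integrating from $F(0)=0$ proves the
claim.
\end{proof}

\begin{cor}\label{cor:sum}
The Chern form $\eta$ of $(\det E,h)$ satisfies $0\le\eta\le m\,\omega$, and
\[\lambda_1+\dots+\lambda_m=\int_{T^1B}\tr(A_v^*A_v)\,d\mu
=(n+1)\,\frac{\int_B\eta\wedge\alpha^{n-1}}{\int_B\alpha^n}.\]
\end{cor}

\begin{proof}
Divide the identity of Proposition~\ref{prop:finite} by $T$ and let
$T\to\infty$. Since $|\log\cosh t-t|\le\log2$ for $t\ge0$, and
$0\le t_i(v,T)\le T$, the first equality follows from \eqref{eq:spectrum} by
dominated convergence.

To compute $\eta$ at $x$, move $x$ to the origin and write
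$Z_x(z)=\sum_jz_jA_j+O(|z|^2)$. The holomorphic generator
$\bigwedge_i(e_i+Z_xe_i)$ of $\det E$ has squared norm $\det(1-Z_x^*Z_x)$. So at
$x$ we have
\[\eta=\frac{i}{2\pi}\sum_{j,l}\tr(A_l^*A_j)\,dz_j\wedge d\bar z_l,\qquad
\omega=\frac{i}{2\pi}\sum_jdz_j\wedge d\bar z_j.\]
Thus $\eta(v,\bar v)/\omega(v,\bar v)=\tr(A_v^*A_v)$, which lies in $[0,m]$ by
\eqref{eq:taylor}. The mean of this hermitian form over the unit sphere is
$\frac1n\sum_j\tr(A_j^*A_j)=\eta\wedge\omega^{n-1}/\omega^n$. Integrate over $B$
and use $\alpha=(n+1)\omega$.
\end{proof}

The proposition and its corollary together give \eqref{eq:intro}. If $B$ is
compact, the corollary applied to the complexification of a real summand is
Theorem~\ref{thm:main}~iv).

\section{Curvature integrals are intersection numbers}\label{sec:boundary}

Suppose now that $\Delta\neq\emptyset$. We use charts $\DD^n$ on $\ol B$ in which
$\Delta=\{z_1\cdots z_r=0\}$. All estimates are meant near the center of such a
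chart; by compactness, finitely many of these neighborhoods cover $\ol B$. Let
$\omega_P$ be the product of the Poincar\'e metrics on
$(\DD^*)^r\times\DD^{n-r}$. A form on $B$ has \emph{Poincar\'e growth} if it is
bounded with respect to the metrics $\omega_P$. Smooth forms on $\ol B$ have this
property. The Schwarz lemma, applied to each factor, gives $\omega\le C\omega_P$.
Hence $\alpha$ and, by Corollary~\ref{cor:sum}, $\eta$ have Poincar\'e growth.

\subsection{Integration by parts}
Let $s$ be the canonical section of $\mathcal O(\Delta)$. Choose a smooth metric
for which $L=-\log\|s\|^2\ge e$, and put $\ell=\log L$. Locally $L$ is
$-\sum_{j\le r}\log|z_j|^2$ plus a smooth function, and $dz_j/z_j$ has
Poincar\'e norm $O(L)$. Therefore
\[\partial\ell=\partial L/L\qquad\text{and}\qquad
\partial\bar\partial\ell=\partial\bar\partial L/L-\partial\ell\wedge\bar\partial\ell\]
have Poincar\'e growth. Moreover $\ell\,\omega_P^n$ is integrable, because
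$\int^\infty\tau^{-2}\log\tau\,d\tau<\infty$.

Fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$. The cut-off functions $\chi_R=\chi(\ell-R)$ have compact
support in $B$, and equal $1$ on any given compact set for large $R$. The forms
$d\chi_R$ and $dd^c\chi_R$ have Poincar\'e growth uniformly in $R$.

\begin{lemma}\label{le:stokes}
Let $u=O(\ell)$ be a smooth function and $\xi$ a smooth $(n-1,n-1)$-form on $B$.
If $dd^cu$, $\xi$, $d\xi$ and $dd^c\xi$ have Poincar\'e growth, then
$\int_Bdd^cu\wedge\xi=\int_Bu\,dd^c\xi$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $\int_B dd^cu\wedge\chi_R\xi=\int_B u\,dd^c(\chi_R\xi)$. Both
integrands are $O(\ell\,\omega_P^n)$ uniformly in $R$. Let $R\to\infty$.
\end{proof}

We say that a $(1,1)$-form $\beta$ on $B$ of Poincar\'e growth \emph{represents}
a class $b\in H^2(\ol B,\RR)$ if
\[\beta=\beta^0+dd^cu\quad\text{on }B,\qquad u=O(\ell),\]
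where $\beta^0$ is a smooth closed $(1,1)$-form on $\ol B$ of class $b$. By
Lemma~\ref{le:stokes} with $\xi$ smooth on $\ol B$, this equation then holds
between currents on $\ol B$. So $b$ is the class of the current defined by
$\beta$. By the same lemma with $\xi$ closed, we can replace the factors of a
product one at a time by their smooth counterparts. Thus, if $\beta_j$
represents $b_j$, then
\begin{equation}\label{eq:product}
\int_B\beta_1\wedge\dots\wedge\beta_n=b_1\cdots b_n.
\end{equation}

Call a metric $h$ over $B$ on a vector bundle over $\ol B$ \emph{moderate} if
$e^{-C\ell}h_0\le h\le e^{C\ell}h_0$ for some smooth metric $h_0$ on $\ol B$. If
a moderate metric on a line bundle has a Chern form of Poincar\'e growth, then
this form represents the first Chern class, with $u=-\log(h/h_0)$.

\subsection{The Hodge class and the canonical class}
Let $\WW$ be the complexification of a summand of $\VV$. In a chart, write
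$z_j=e^{2\pi iw_j}$ for $j\le r$, and let $N_j$ be the nilpotent logarithms of
the local monodromies. The Deligne extension $\cE$ of $\WW$ has the local frame
obtained by applying $\exp(-\sum w_jN_j)$ to a multivalued flat frame
\cite{Del}. The bundle $\cE^{1,0}$ is the extension of $E$ to a holomorphic
subbundle of $\cE$; it exists by \cite{Sch}.

\begin{lemma}\label{le:hodge}
The form $\eta$ represents $c_1(\cE^{1,0})$.
\end{lemma}

\begin{proof}
Fix a base point $o$ in the universal cover of $(\DD^*)^r\times\DD^{n-r}$. Each
point of $B$ near the center of the chart has a lift $y$ with $|\Re w_j|\le1$
and $1\le\Im w_j=O(L)$. The Poincar\'e distance from $o$ to $y$ is then
$O(\ell)$. As $\omega\le C\omega_P$, so is the distance between their images in
$\BB^n$. By Lemma~\ref{le:singular}, in a flat frame the metric $h_y$ agrees with
the fixed metric $h_o$ up to a factor $e^{O(\ell)}$.

The matrices $\exp(\pm\sum w_jN_j)$ are polynomials in the $w_j$, so their norms
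are also at most $e^{O(\ell)}$. Hence $h$ is moderate on $\cE$. It is then
moderate on the subbundle $\cE^{1,0}$ and on its determinant.
\end{proof}

If the parabolic elements of $\Gamma$ are unipotent, then $B$ has a smooth
toroidal compactification (see \cite{Mok}). We only need the form of its charts
at the boundary. Realize the ball as the Siegel domain $\{\Im w>|z'|^2\}$, where
$z'=(z_2,\dots,z_n)$, with the cusp at infinity. Then $(q,z')$ are local
coordinates, where $q=e^{2\pi iw/c}$ for some $c>0$, and $\Delta=\{q=0\}$. For
$n=1$ this is the usual completion of a curve.

\begin{lemma}\label{le:canonical}
For every $\ol B$, the form $\alpha$ defines a closed current on $\ol B$ and
represents its class $\Khyp$. If $\ol B$ is toroidal, then
$\Khyp=c_1(\omega_{\ol B})$.
\end{lemma}

\begin{proof}
In the toroidal case, $dw\wedge dz_2\wedge\dots\wedge dz_n$ is a local generator
of $\omega_{\ol B}$. Its squared norm is a constant times
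$(\Im w-|z'|^2)^{n+1}$. So the invariant metric on $\omega_{\ol B}$ is moderate,
and $\alpha$ represents $c_1(\omega_{\ol B})$.

For general $\ol B$, the form $\alpha$ is integrable and so defines a positive
current without mass on $\Delta$. This current is closed, since
$\int\chi_R\,\alpha\wedge d\xi=-\int d\chi_R\wedge\alpha\wedge\xi\to0$ for every
smooth $(2n-3)$-form $\xi$ on $\ol B$. Its local plurisubharmonic potentials
differ by smooth functions. Gluing them with a partition of unity gives
$\alpha=\alpha^0+dd^cu$ with $\alpha^0$ smooth and closed, and $u$ bounded above.

It remains to bound $u$ from below. In a chart, the function
\[\rho=|z|^2-\sum_{j\le r}\log(-\log|z_j|^2)\]
is plurisubharmonic, and $dd^c\rho$ dominates a positive multiple of $\omega_P$.
Hence $dd^c(C\rho-u)\ge0$ as a current for large $C$. So $C\rho-u$ agrees almost
everywhere with a plurisubharmonic function, and is locally bounded above. Since
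$\rho=O(\ell)$, we get $u=O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~iv)]
Apply Corollary~\ref{cor:sum} to the complexification of the summand, for which
$m=k$. By \eqref{eq:product} and Lemmas~\ref{le:hodge} and~\ref{le:canonical},
\[\int_B\eta\wedge\alpha^{n-1}=c_1(\cE^{1,0}).\Khyp^{n-1}
\qquad\text{and}\qquad\int_B\alpha^n=\Khyp^n.\]
This is \eqref{eq:general}. The remaining assertions follow from
Lemma~\ref{le:canonical}.
\end{proof}

\subsection{Dependence on the compactification}
The following example shows that \eqref{eq:log} does not hold for all $\ol B$.
For a related rigidity property of the toroidal compactification, see
\cite[Appendix~A]{Den}.

\begin{exam}\label{ex:blowup}
Let $\Gamma\subset\mathrm{SU}(1,2)$ be a neat non-cocompact lattice, for
instance the principal congruence subgroup of level three in
$\mathrm{SU}(1,2;\mathbb Z[i])$. The standard representation defines a
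uniformizing VHS $\UU$ with unipotent local monodromies. Let $\VV$ be the real
VHS with $\VV_\CC=\UU\oplus\ol\UU$. Its spectrum is $1,1,0,0,-1,-1$. On the
toroidal compactification $\ol B$, put $a=c_1(\omega_{\ol B})^2>0$. Then
\eqref{eq:log} gives $3\,c_1(\cE^{1,0}).c_1(\omega_{\ol B})=2a$.

Let $\pi:\ol B{}'\to\ol B$ be the blowup of a point of $\Delta$, with exceptional
curve $S$. The new boundary is the reduced normal crossing divisor $\pi^*\Delta$,
and the local monodromies are still unipotent. The new Deligne extension is
$\pi^*\cE^{1,0}$, whereas
\[c_1(\omega_{\ol B{}'})=\pi^*c_1(\omega_{\ol B})+[S].\]
So on $\ol B{}'$ the numerator in \eqref{eq:log} is still $2a$, but the
denominator is $a-1$. The left hand side is still $2$, and the formula fails.
\end{exam}

\end{document}
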